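\documentclass[a4paper,10pt,leqno,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=24mm]{geometry}
\numberwithin{equation}{section}
\theoremstyle{plain}\newtheorem{thm}{Theorem}\newtheorem{prop}{Proposition}
\theoremstyle{definition}\newtheorem{rem}{Remark}
\newcommand{\dH}{\operatorname{div}_H}
\newcommand{\nH}{\nabla_H}
\newcommand{\eps}{\varepsilon}
\title[Primitive equations without vertical viscosity]{Global weak solutions to the primitive equations\\ without vertical viscosity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We study the three dimensional primitive equations in a horizontally periodic layer, when the viscosity acts only horizontally and heat diffuses only horizontally or only vertically.
For all bounded initial data we construct a global weak solution which satisfies the energy equalities.
The earlier existence theorems for these models require a vertical derivative of the initial velocity.
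Our solutions are strong limits of fully viscous flows as the vertical viscosity tends to zero, and no anomalous dissipation occurs in this limit, even over a no-slip bottom.
\end{abstract}
\maketitle

\section{Introduction}
Turbulent mixing in the ocean and the atmosphere is much stronger horizontally than vertically, which motivates the study of the primitive equations with no vertical viscosity.
Let $G=(\mathbb R/\mathbb Z)^2$ and $\Omega=G\times(-h,0)$, with top $\Gamma_u=G\times\{0\}$ and bottom $\Gamma_b=G\times\{-h\}$.
In $\Omega\times(0,\infty)$ we consider
\begin{equation}\label{PE}
\begin{aligned}
\partial_tv+u\cdot\nabla v-\Delta_Hv-\nu\partial_z^2v+fv^\perp+\nH p&=0,\\
\partial_zp+\theta=0,\qquad \operatorname{div}u&=0,\\
\partial_t\theta+u\cdot\nabla\theta-\kappa_H\Delta_H\theta-\kappa_z\partial_z^2\theta-\mu\Delta\theta&=0.
\end{aligned}
\end{equation}
The velocity $u=(v,w)$ has horizontal part $v=(v_1,v_2)$ and vertical part $w$, the pressure is $p$, and the temperature is $\theta$.
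The constant $f\in\mathbb R$ is the Coriolis parameter, $v^\perp=(-v_2,v_1)$, and the subscript $H$ marks operators in the horizontal variables.
The system of interest is the one with $\nu=\mu=0$.
We treat $(\kappa_H,\kappa_z)=(1,0)$, called \emph{the horizontal diffusivity case}, and $(\kappa_H,\kappa_z)=(0,1)$, called \emph{the vertical diffusivity case}.
We write $\nabla_\kappa=\nH$ in the former and $\nabla_\kappa=\partial_z$ in the latter.

The initial and boundary conditions are
\begin{equation}\label{IBC}
(v,\theta)|_{t=0}=(a,b),\qquad w=0\ \text{ on }\Gamma_u\cup\Gamma_b.
\end{equation}
The fully viscous system $\nu,\mu>0$ serves as an approximation. For it we also impose
\begin{equation}\label{BC}
\partial_z\theta=0\ \text{ on }\Gamma_u\cup\Gamma_b,\qquad \partial_zv=0\ \text{ on }\Gamma_u,\qquad
\text{either }\ \partial_zv=0\ \text{ or }\ v=0\ \text{ on }\Gamma_b,
\end{equation}
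and speak of a \emph{stress-free} or a \emph{no-slip} bottom accordingly.

Let $\bar g=\frac1h\int_{-h}^0g\,dz$, and define $\Theta$ by $\partial_z\Theta=\theta$ and $\bar\Theta=0$.
Then $p=\pi-\Theta$ with $\pi$ independent of $z$, and the first two lines of \eqref{PE} become
\begin{equation}\label{PE2}
\begin{gathered}
\partial_tv+u\cdot\nabla v-\Delta_Hv-\nu\partial_z^2v+fv^\perp+\nH\pi=\nH\Theta,\\
w=-\int_{-h}^z\dH v\,d\zeta,\qquad \dH\bar v=0.
\end{gathered}
\end{equation}
For $\nu=\mu=0$, a \emph{global weak solution} is a pair with $v,\theta\in L^\infty(0,T;L^2(\Omega))$ and $\nH v,\nabla_\kappa\theta\in L^2(0,T;L^2(\Omega))$ for every $T$, such that the second line of \eqref{PE2} holds and
\begin{align}
\int_0^\infty\!\big[(v,\partial_t\varphi+u\cdot\nabla\varphi)-(\nH v,\nH\varphi)-f(v^\perp,\varphi)-(\Theta,\dH\varphi)\big]dt&=-(a,\varphi(0)),\label{weakv}\\
\int_0^\infty\!\big[(\theta,\partial_t\psi+u\cdot\nabla\psi)-(\nabla_\kappa\theta,\nabla_\kappa\psi)\big]dt&=-(b,\psi(0))\label{weakt}
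\end{align}
for all $\varphi,\psi\in C_c^\infty(\overline\Omega\times[0,\infty))$ with $\dH\bar\varphi=0$.
Here $(\cdot,\cdot)$ is the inner product of $L^2(\Omega)$.

With full viscosity and diffusivity, global weak solutions go back to Lions, Temam and Wang \cite{LTW92}.
Global strong solutions were obtained by Cao and Titi \cite{CT07} and, for a no-slip bottom, by Kukavica and Ziane \cite{KZ07}; see also \cite{HK16,HHK16} and the survey \cite{PTZ09}.
We use this theory in the following standard form.
Let $\nu,\mu>0$ and $a,b\in H^1(\Omega)$, with $\dH\bar a=0$, and with $a=0$ on $\Gamma_b$ if the bottom is no-slip.
Then \eqref{PE}--\eqref{BC} has a unique \emph{strong solution}, which means that for every $T$
\[
v,\theta\in C([0,T];H^1(\Omega))\cap L^2(0,T;H^2(\Omega))\cap H^1(0,T;L^2(\Omega)).
\]

Without vertical viscosity, the theory has been confined to more regular data.
In the horizontal diffusivity case, Cao, Li and Titi proved global well-posedness for $H^2$ data \cite{CLT16}, and then for data in $H^1\cap L^\infty$ with $\partial_za\in L^m$, $m>2$ \cite{CLT17}.
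For the velocity equation with lateral walls, Hussein, Saal and Wrona \cite{HSW21} obtained local solutions when $a,\partial_za\in L^2$, and global ones when in addition $\partial_za\in L^m$, $m>2$.
The vertical diffusivity case is treated in \cite{CLT20}, and for data close to $H^1$ in \cite{CLTW24}.
Each of these results propagates a norm of $\partial_zv$.
The generalised solutions obtained by convex integration in \cite{BMT23} are of a different nature, as they are not constructed in the energy class.

As far as we know, the existence of weak solutions from data with no vertical regularity has remained open, even locally in time.
The obstacle is compactness.
The energy controls no vertical derivative of $v$, so approximate solutions may oscillate in $z$ and leave a Reynolds stress in the limit.
The equations do not damp such oscillations in general: for $f=0$, every shear flow $v=v(z)$ with $\theta=0$ is stationary.
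One therefore has to show that oscillations are not \emph{created}.

We do this for all bounded data, and slightly beyond.
Let $X$ be the space of vector fields with
\[
\|a\|_X:=\sup_{q\ge2}q^{-1/2}\|a\|_{L^q(\Omega)}<\infty.
\]
It contains $L^\infty(\Omega)$.
On the fully viscous approximations we impose
\begin{equation}\label{adm}
0<\nu,\mu\le1,\qquad \sqrt\nu\le\kappa_H+\mu,\qquad
\|a\|_X+\|b\|_{L^\infty(\Omega)}+\sqrt\nu\,\|\partial_za\|_{L^2(\Omega)}\le M.
\end{equation}
The second condition is automatic in the horizontal diffusivity case.
The bound on $\partial_za$ is met by smoothing the data at scale $\sqrt\nu$, so it places no restriction on their limit.

\begin{thm}\label{main}
Let $a\in X$ with $\dH\bar a=0$, and let $b\in L^\infty(\Omega)$.
In both the horizontal and the vertical diffusivity cases the following hold.

{\rm(a)} Problem \eqref{PE}--\eqref{IBC} with $\nu=\mu=0$ has a global weak solution $(v,\theta)\in C([0,\infty);L^2(\Omega))$.
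The norms $\|v(t)\|_X$ and $\|\theta(t)\|_{L^\infty(\Omega)}$ are bounded on bounded time intervals, and for every $t\ge0$
\begin{align}
\frac12\|v(t)\|_{L^2(\Omega)}^2+\int_0^t\|\nH v\|_{L^2(\Omega)}^2\,dt'&=\frac12\|a\|_{L^2(\Omega)}^2-\int_0^t(\Theta,\dH v)\,dt',\label{env}\\
\frac12\|\theta(t)\|_{L^2(\Omega)}^2+\int_0^t\|\nabla_\kappa\theta\|_{L^2(\Omega)}^2\,dt'&=\frac12\|b\|_{L^2(\Omega)}^2.\label{ent}
\end{align}

{\rm(b)} Let $(v_n,\theta_n)$ be strong solutions, over a stress-free or a no-slip bottom, with coefficients $\nu_n,\mu_n\to0$ and data $(a_n,b_n)\to(a,b)$ in $L^2(\Omega)$.
Assume that they satisfy \eqref{adm} with $M$ independent of $n$.
Then there are a subsequence and a solution $(v,\theta)$ as in {\rm(a)} such that, for every $T$,
\begin{gather*}
(v_n,\theta_n)\to(v,\theta)\ \text{ in }C([0,T];L^2(\Omega)),\qquad
(\nH v_n,\nabla_\kappa\theta_n)\to(\nH v,\nabla_\kappa\theta)\ \text{ in }L^2(\Omega\times(0,T)),\\
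\int_0^T\big(\nu_n\|\partial_zv_n\|_{L^2(\Omega)}^2+\mu_n\|\nabla\theta_n\|_{L^2(\Omega)}^2\big)\,dt\to0.
\end{gather*}
\end{thm}

\begin{rem}
(i) No smallness, symmetry or continuity is assumed. For instance, the initial velocity and temperature may jump across arbitrarily rough interfaces.

(ii) Over a no-slip bottom the limit loses a boundary condition, and (b) shows that the dissipation in the boundary layer vanishes.
Such statements are usually proved by comparison with a regular solution of the limit problem, as in \cite{Mas98}. No such solution is available here.

(iii) We do not prove uniqueness. The theorem also does not cover general $a\in L^2(\Omega)$, because the growth rate of $\|v\|_{L^q(\Omega)}$ in $q$ is essential in Subsection \ref{step3}, nor the case $\kappa_H=\kappa_z=0$.
\end{rem}

The theorem rests on a modulus of continuity in $z$ that survives the limit $\nu\to0$.
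To state it, extend $v,\theta,\Theta$ and the data evenly across $z=0$, and extend $w$ oddly.
We regard the results as functions on the torus $\Omega'=G\times(\mathbb R/2h\mathbb Z)$.
Let $K(s)=c(1+s^2)^{-2}$ have unit integral, put $K_\eps(s)=\eps^{-1}K(s/\eps)$, and set
\[
g^s=g(\cdot,\cdot,\cdot+s),\qquad \delta_sg=g^s-g,\qquad
\omega_\eps(g)=\int_{\mathbb R}K_\eps(s)\|\delta_sg\|_{L^2(\Omega')}^2\,ds.
\]
By dominated convergence, $\omega_\eps(g)\to0$ as $\eps\to0$ for each $g\in L^2(\Omega)$.

\begin{prop}\label{prop}
Let $T>0$. There are constants $C$ and $\gamma\in(0,1)$, depending only on $h,f,M,T$, such that every strong solution of \eqref{PE}--\eqref{BC} subject to \eqref{adm} satisfies
\begin{gather}
\int_0^T\|\nu\partial_zv\|_{L^2(\Gamma_b)}^2\,dt\le C\sqrt\nu,\label{wall}\\
\sup_{0\le t\le T}\|v(t)\|_X\le C,\label{Xb}\\
\sup_{0\le t\le T}\omega_\eps(\phi(t))\le C\big(\omega_\eps(\phi(0))+\eps^2+\nu^{1/4}\eps^{-1/2}\big)^\gamma\qquad(0<\eps\le1).\label{mod}
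\end{gather}
Here $\phi=v$. In the horizontal diffusivity case one may also take $\phi=(v,\theta)$.
\end{prop}

The plan of the proof comes from Kashiwabara \cite{Kas26}, who obtained single exponential $H^1$-bounds for the fully viscous equations.
He matches the $L^{2r}$-estimate for $v$ with the $L^r$-estimate for $v_z:=\partial_zv$ (for $r=2$ see also \cite{HK16}).
After a horizontal integration by parts, the nonlinearity in the latter has only $|v|$ as its coefficient, and the weighted dissipation of the former pays for it.
In return, the dissipation of $v_z$ controls the part of the pressure produced by a no-slip bottom.

We use this idea twice.
First, the matching is uniform in $\nu$ once $v_z$ is replaced by $\sqrt\nu\,v_z$.
This gives \eqref{wall} and bounds $\nH\pi$ in $L^2$, after which \eqref{Xb} follows by plain integration in time.
The growth rate $\sqrt q$ was found in \cite{CLT16} for the periodic problem.
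Second, the estimate for $v_z$ has a counterpart for the increments $\delta_sv$.
The term $\delta_sw\,\partial_zv^s$ looks out of reach for fixed $s$.
After averaging in $s$, however, it too has only averages of $|v|$ as its coefficient.

The other tools are classical.
Averaged increments are used as a compactness device for continuity equations in \cite{BJ13,BJ18}, and our differential inequality is closed by the argument of Yudovich \cite{Yud63}.
The energy equalities follow from a commutator computation of DiPerna--Lions type \cite{DL89}.
In the vertical diffusivity case we also propagate a compactness defect, in the spirit of \cite{LM00}.

Proposition \ref{prop} is proved in Section \ref{sec2}.
Section \ref{sec3} proves Theorem \ref{main} in the horizontal diffusivity case.
Section \ref{sec4} treats the vertical diffusivity case, where horizontal oscillations of $\theta$ must be excluded as well.

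We abbreviate $\|\cdot\|_q=\|\cdot\|_{L^q(\Omega)}$ and $Q_T=\Omega\times(0,T)$.
Inner products over $G$ and $\Omega'$ carry the corresponding subscript, and spatial volume elements are suppressed.
The letter $C$ stands for constants that depend only on $h,f,M,T$. In particular, they never depend on $\nu,\mu,\eps$ or $q$.

\section{Proof of Proposition \ref{prop}}\label{sec2}
We treat both kinds of bottom together and write $\tau=\nu v_z|_{\Gamma_b}$ for the wall stress, which is zero in the stress-free case.
The maximum principle gives $\|\theta\|_\infty\le M$, and so $\|\Theta\|_\infty\le hM$.
The energy identities are
\begin{equation}\label{en}
\frac12\frac d{dt}\|v\|_2^2+\|\nH v\|_2^2+\nu\|v_z\|_2^2=-(\Theta,\dH v),\qquad
\frac12\frac d{dt}\|\theta\|_2^2+\|\nabla_\kappa\theta\|_2^2+\mu\|\nabla\theta\|_2^2=0.
\end{equation}
Since $\sqrt\nu\le\kappa_H+\mu$, they imply
\begin{equation}\label{D0}
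\sup_{0\le t\le T}\|v\|_2^2+\int_0^TD_0\,dt\le C,\qquad D_0:=\|\nH v\|_2^2+\nu\|v_z\|_2^2+\sqrt\nu\,\|\nH\theta\|_2^2.
\end{equation}

\subsection{Step 1: estimates for $v\in L^\infty_tL^4(\Omega)$ and $\sqrt\nu\,v_z\in L^\infty_tL^2(\Omega)$}
The dissipations of these two estimates are
\[
D_1=\big\||v||\nH v|\big\|_2^2+\nu\big\||v||v_z|\big\|_2^2,\qquad
D_2=\nu\|\nH v_z\|_2^2+\nu^2\|v_{zz}\|_2^2.
\]
As $v_z=0$ on $\Gamma_u$, we have
\begin{equation}\label{trace}
\|\tau\|_{L^2(G)}^2\le2\nu^2\|v_z\|_2\|v_{zz}\|_2\le2\sqrt\nu\,D_0^{1/2}D_2^{1/2}.
\end{equation}
Average \eqref{PE2} in $z$ and apply $\mathbb Q=\nH\Delta_H^{-1}\dH$, which annihilates $\bar v$.
This gives $\nH\pi=\nH\pi_1+\nH\pi_2$, where
\[
\nH\pi_1=-\mathbb Q\dH\overline{v\otimes v},\qquad \nH\pi_2=-\mathbb Q\big(f\bar v^\perp+h^{-1}\tau\big).
\]
The operator $\mathbb Q$ is bounded on $L^{4/3}(G)$ and on $L^2(G)$. Hence
\begin{equation}\label{press}
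\begin{gathered}
\|\nH\pi_1\|_{L^{4/3}(G)}\le C\|v\|_4D_0^{1/2},\qquad \|\nH\pi_1\|_{L^2(G)}\le CD_1^{1/2},\\
\|\nH\pi_2\|_{L^2(G)}\le C(1+\|\tau\|_{L^2(G)}).
\end{gathered}
\end{equation}

Test \eqref{PE2} with $|v|^2v$. The convection and Coriolis terms drop out, and
\[
\frac14\frac d{dt}\|v\|_4^4+D_1\le|(\nH\pi_1,|v|^2v)|+|(\nH\pi_2,|v|^2v)|+|(\Theta,\dH(|v|^2v))|.
\]
The embeddings $W^{1,4/3}(G)\hookrightarrow L^4(G)$ and $W^{1,1}(G)\hookrightarrow L^2(G)$ give
\[
\int_{-h}^0\big\||v|^3\big\|_{L^4(G)}dz\le C\big(\|v\|_4^3+\|v\|_4D_1^{1/2}\big),\qquad
\int_{-h}^0\big\||v|^3\big\|_{L^2(G)}dz\le C\|v\|_4^2\big(1+D_0^{1/2}\big).
\]
We pair these with the first and the third bound in \eqref{press}, respectively.
The term with $\Theta$ is at most $C\|v\|_2D_1^{1/2}$.
By Young's inequality,
\begin{equation}\label{L4}
\frac14\frac d{dt}\|v\|_4^4+\frac12D_1\le C(1+D_0)(1+\|v\|_4^4)+C\|\tau\|_{L^2(G)}^2.
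\end{equation}

Next test \eqref{PE2} with $-\nu v_{zz}$.
On each of $\Gamma_u$ and $\Gamma_b$ either $u$ or $v_z$ vanishes, so the convection and Coriolis terms produce no boundary integrals. We obtain
\[
\frac\nu2\frac d{dt}\|v_z\|_2^2+D_2=-\nu\big(v_z\cdot\nH v-(\dH v)v_z,v_z\big)+\nu(\nH\pi,v_{zz})-\nu(\nH\Theta,v_{zz}).
\]
Moving the horizontal derivative off $v$, we bound the first term on the right by
\[
C\nu\int_\Omega|v||v_z||\nH v_z|\le CD_1^{1/2}D_2^{1/2}.
\]
The powers of $\nu$ match exactly here.
By \eqref{press}, the second term is at most $C(1+D_1^{1/2}+\|\tau\|_{L^2(G)})D_2^{1/2}$.
In the third we integrate by parts in $z$ and use \eqref{trace}:
\[
\nu|(\nH\Theta,v_{zz})|\le\nu\|\nH\theta\|_2\|v_z\|_2+C\|\nH\theta\|_2\|\tau\|_{L^2(G)}\le D_0+CD_0^{3/4}D_2^{1/4}.
\]
Thus, for a constant $C_1$ of the same kind as $C$,
\begin{equation}\label{vz}
\frac\nu2\frac d{dt}\|v_z\|_2^2+\frac12D_2\le C_1\big(1+D_0+D_1+\|\tau\|_{L^2(G)}^2\big).
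\end{equation}

Multiply \eqref{vz} by $\lambda=1/(4C_1)$ and add it to \eqref{L4}.
By \eqref{trace}, the terms containing $\tau$ are together at most $\frac\lambda4D_2+CD_0$. Therefore
\[
\frac d{dt}\Big(\frac14\|v\|_4^4+\frac{\lambda\nu}2\|v_z\|_2^2\Big)+\frac14D_1+\frac\lambda4D_2\le C(1+D_0)(1+\|v\|_4^4).
\]
Gronwall's inequality, \eqref{adm} and \eqref{D0} show that $\int_0^T(D_1+D_2)\,dt\le C$.
Now \eqref{trace} yields \eqref{wall}, and \eqref{press} yields
\begin{equation}\label{pL2}
\int_0^T\|\nH\pi\|_{L^2(G)}^2\,dt\le C.
\end{equation}

\subsection{Step 2: estimate for $v\in L^\infty_tX$}
Fix $q\ge4$ and $R>0$, and put
\[
\beta=\min(|v|,R)^{q-2},\qquad Z(t)=1+q\int_\Omega\int_0^{|v|}\min(r,R)^{q-2}r\,dr.
\]
The function $\beta v$ is a Lipschitz function of $v$ that vanishes where $v$ does, so we may test \eqref{PE2} with it.
The convection and Coriolis terms again vanish, and the vertical viscosity has the good sign. Hence
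\begin{equation}\label{Lq}
\frac1q\frac{dZ}{dt}+\int_\Omega j\le|(\nH\pi,\beta v)|+|(\Theta,\dH(\beta v))|,
\end{equation}
where $j=\beta|\nH v|^2+(q-2)\beta\,\big|\nH|v|\big|^2\,\mathbf 1_{\{|v|<R\}}$.
The Cauchy--Schwarz inequality gives, pointwise,
\[
|\nH(\beta v)|\le\beta\Big(|\nH v|+(q-2)\big|\nH|v|\big|\,\mathbf 1_{\{|v|<R\}}\Big)\le\sqrt{(q-1)\beta j}.
\]
The field $\nH\pi$ is independent of $z$ and has mean zero on $G$.
We may thus use $\|g-\int_Gg\|_{L^2(G)}\le C\|\nH g\|_{L^1(G)}$ on each horizontal plane, and bound the right-hand side of \eqref{Lq} by
\[
C\big(1+\|\nH\pi\|_{L^2(G)}\big)\|\nH(\beta v)\|_1\le\int_\Omega j+Cq\big(1+\|\nH\pi\|_{L^2(G)}^2\big)\int_\Omega\beta.
\]
Since $Z\ge\int_\Omega\min(|v|,R)^q$, H\"older's inequality gives $\int_\Omega\beta\le CZ^{1-2/q}$. It follows that
\[
\frac d{dt}Z^{2/q}\le Cq\big(1+\|\nH\pi\|_{L^2(G)}^2\big).
\]
Integrate this using \eqref{pL2} and $Z(0)\le1+\|a\|_q^q$, and let $R\to\infty$.
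The result is $\|v(t)\|_q^2\le1+\|a\|_q^2+Cq\le Cq$.
The range $2\le q<4$ follows from H\"older's inequality, and \eqref{Xb} is proved.

\subsection{Step 3: estimate for the vertical increments}\label{step3}
In this step all spatial integrals are over $\Omega'$, unless marked otherwise.
Since $w=0$ on $\Gamma_u\cup\Gamma_b$, the extended field $u$ is divergence free and belongs to $H^1(\Omega')$ for almost every $t$.
For $\psi\in H^1(\Omega')$ we have
\begin{multline}\label{refl}
(\partial_tv+u\cdot\nabla v+fv^\perp+\nH\pi,\psi)_{\Omega'}+(\nH v,\nH\psi)_{\Omega'}+\nu(v_z,\psi_z)_{\Omega'}\\
=-(\Theta,\dH\psi)_{\Omega'}-2(\tau,\psi|_{z=-h})_G.
\end{multline}
The extended temperature equation holds on $\Omega'$ with no wall term.
In \eqref{refl} we choose
\[
\psi=\int_{\mathbb R}K_\eps(s)\,\delta_{-s}\delta_sv\,ds=2(v-K_\eps*v),
\]
where the convolution is in $z$.
For any $g$ we then have $(g,\psi)_{\Omega'}=\int K_\eps(s)(\delta_sg,\delta_sv)_{\Omega'}\,ds$.
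When $\phi=(v,\theta)$, we test the temperature equation in the same way and add the two identities. In that case its horizontal diffusivity is $1+\mu\ge1$.

The pressure disappears because $\delta_s\pi=0$. The Coriolis term vanishes, and the vertical diffusion terms are nonnegative.
If $\tau\ne0$, then $v=0$ on $\Gamma_b$.
The periodization of $K_\eps$ is bounded by $C/\eps$, so Jensen's inequality and \eqref{D0} then give $\|\psi|_{z=-h}\|_{L^2(G)}\le C\eps^{-1/2}$.
Moreover, $|\delta_s\Theta|\le M|s|$ and $\int s^2K_\eps\,ds\le C\eps^2$.
Writing $y=\omega_\eps(\phi)$ and $d=\omega_\eps(\nH\phi)$, we arrive at
\begin{equation}\label{y1}
\frac12y'+d\le|N|+C\eps\,d^{1/2}+C\eps^{-1/2}\|\tau\|_{L^2(G)},\qquad
N=\int_{\mathbb R}K_\eps\int\delta_s(u\cdot\nabla\phi)\cdot\delta_s\phi\;ds.
\end{equation}

To estimate $N$, we split
\[
\delta_s(u\cdot\nabla\phi)=u\cdot\nabla\delta_s\phi+\delta_sv\cdot\nH\phi^s+\delta_sw\,\partial_z\phi^s.
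\]
The first term contributes nothing, since $\operatorname{div}u=0$.
In the second we move $\nH$ off $\phi^s$. As $v$ is part of $\phi$, this gives
\begin{equation}\label{hor}
\Big|\int(\delta_sv\cdot\nH\phi^s)\cdot\delta_s\phi\Big|\le C\int|\phi^s||\delta_s\phi||\nH\delta_s\phi|.
\end{equation}
For the third term we use the identities
\[
\partial_z\phi^s=\partial_s\delta_s\phi,\qquad \partial_s\delta_sw=-\dH v^s,\qquad
\delta_sw=-s\dH m_s,\quad m_s:=\int_0^1v^{\sigma s}\,d\sigma.
\]
Because $w,\phi\in H^1(\Omega')$, the function $s\mapsto\int\delta_sw\,|\delta_s\phi|^2$ is periodic and $C^1$.
We integrate by parts first in $s$ and then horizontally:
\begin{equation}\label{ver}
\begin{aligned}
\int_{\mathbb R}K_\eps\int\delta_sw\,\partial_z\phi^s\cdot\delta_s\phi\;ds
&=-\frac12\int_{\mathbb R}\int\partial_s(K_\eps\,\delta_sw)\,|\delta_s\phi|^2\,ds\\
&=-\frac12\int_{\mathbb R}\int\big(sK_\eps'\,m_s+K_\eps\,v^s\big)\cdot\nH|\delta_s\phi|^2\,ds.
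\end{aligned}
\end{equation}
The kernel was chosen so that $|sK_\eps'|\le4K_\eps$.
With $W_s=|\phi^s|+|m_s|$, we conclude from \eqref{hor} and \eqref{ver} that
\begin{equation}\label{N}
|N|\le\frac12d+C\int_{\mathbb R}K_\eps\int W_s^2|\delta_s\phi|^2\,ds.
\end{equation}

Let $q\ge1$. Step 2, the bound on $\theta$ and Minkowski's inequality give $\|W_s\|_{L^{4q}(\Omega')}\le C\sqrt q$ and $\|\delta_s\phi\|_{L^4(\Omega')}\le C$, uniformly in $s$.
By H\"older's inequality, the last integral in \eqref{N} is at most
\[
\Big(\int_{\mathbb R}K_\eps\int W_s^{2q}|\delta_s\phi|^2\,ds\Big)^{1/q}y^{1-1/q}
\le\sup_s\Big(\|W_s\|_{L^{4q}(\Omega')}^2\|\delta_s\phi\|_{L^4(\Omega')}^{2/q}\Big)\,y^{1-1/q}\le Cq\,y^{1-1/q}.
\]
Inserting this in \eqref{y1}, we find that for almost every $t$ and all $q\ge1$
\[
y'\le Cq\,y^{1-1/q}+r(t),\qquad r(t):=C\big(\eps^2+\eps^{-1/2}\|\tau(t)\|_{L^2(G)}\big).
\]
By \eqref{wall}, $\int_0^Tr\,dt\le C(\eps^2+\nu^{1/4}\eps^{-1/2})$.

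Since $y\le C$, we may assume $\nu^{1/4}\eps^{-1/2}\le1$ in proving \eqref{mod}.
Then $Y(t):=y(t)+\eps^2+\int_t^Tr\,dt'$ satisfies $0<Y\le C_2$ for some $C_2\ge1$, and $Y'\le CqY^{1-1/q}$.
At each time take $q=q(t):=\log(eC_2/Y(t))\ge1$.
Then $Y^{-1/q}\le e$, so $q'=-Y'/Y\ge-Cq$.
Hence $q(t)\ge\gamma q(0)$ with $\gamma=e^{-CT}$, that is,
\[
Y(t)\le eC_2\big(Y(0)/(eC_2)\big)^\gamma.
\]
This proves \eqref{mod} and the proposition. \qed

\section{Proof of Theorem \ref{main} for the horizontal diffusivity case}\label{sec3}
Everything said about the velocity in this section is valid for both kinds of diffusivity, and will be reused in Section \ref{sec4}.

Part (a) follows from part (b), because sequences as in (b) always exist.
Take $\nu_n=n^{-2}$ and $\mu_n=n^{-1}$, and let $a_n,b_n$ be the mollifications of $a,b$ on $\Omega'$ by a radial kernel of width $1/n$.
Then $\dH\bar a_n=0$, and \eqref{adm} holds uniformly in $n$.
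For a no-slip bottom, put $\chi_n(z)=\min\{1,n(z+h)/h\}$ and replace $a_n$ by
\[
\chi_na_n+\frac{\chi_n}{\bar\chi_n}\,\overline{(1-\chi_n)a_n}.
\]
This field vanishes on $\Gamma_b$ and has the same vertical average as $a_n$.
Since $\bar\chi_n\ge1/2$, it also converges to $a$ in $L^2(\Omega)$ and satisfies \eqref{adm} uniformly.

We now prove (b). We work on a fixed interval $[0,T]$; a diagonal subsequence then serves for all $T$.

\subsection{Step 1: compactness in $L^2(Q_T)$}
Let $\varphi\in C^\infty(\overline\Omega)$ with $\dH\bar\varphi=0$. By \eqref{PE2},
\begin{multline}\label{approx}
\frac d{dt}(v_n,\varphi)=(v_n,u_n\cdot\nabla\varphi)-(\nH v_n,\nH\varphi)-f(v_n^\perp,\varphi)-(\Theta_n,\dH\varphi)\\
-\nu_n(\partial_zv_n,\partial_z\varphi)-(\tau_n,\varphi|_{\Gamma_b})_G.
\end{multline}
By \eqref{D0} and \eqref{wall}, the right-hand side is bounded in $L^2(0,T)$, and its last two terms tend to zero there.
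Such $\varphi$ are dense among the $L^2$ fields with $\dH\bar\varphi=0$, by mollification.
The temperature satisfies a similar identity, in which the term $\mu_n(\nabla\theta_n,\nabla\psi)$ is $O(\sqrt{\mu_n})$ in $L^2(0,T)$.
The Arzel\`a--Ascoli theorem and weak compactness give a subsequence with
\begin{equation}\label{weakconv}
\begin{gathered}
(v_n(t),\theta_n(t))\rightharpoonup(v(t),\theta(t))\quad\text{in }L^2(\Omega),\text{ uniformly for }t\in[0,T],\\
(\nH v_n,w_n,\nabla_\kappa\theta_n,\Theta_n)\rightharpoonup(\nH v,w,\nabla_\kappa\theta,\Theta)\quad\text{in }L^2(Q_T).
\end{gathered}
\end{equation}
The limit is weakly continuous in time, takes the value $(a,b)$ at $t=0$, and satisfies the second line of \eqref{PE2}.
By lower semicontinuity, $\|v(t)\|_X\le C$ and $\|\theta(t)\|_\infty\le M$.

Expand functions on $\Omega'$ in the orthonormal Fourier basis, with frequencies $\xi=(\xi_H,\xi_3)$.
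The Fourier transform of $K$ is $\widehat K(\sigma)=(1+|\sigma|)e^{-|\sigma|}$, which is at most $2/e$ for $|\sigma|\ge1$. So
\[
\omega_\eps(g)=2\sum_\xi\big(1-\widehat K(\eps\xi_3)\big)|\hat g(\xi)|^2\ge\frac12\sum_{|\xi_3|\ge1/\eps}|\hat g(\xi)|^2.
\]
For fixed $\eps$ we have $\omega_\eps(a_n)\to\omega_\eps(a)$.
Using \eqref{D0} for large $|\xi_H|$ and \eqref{mod} for large $|\xi_3|$, we obtain
\[
\limsup_{n\to\infty}\int_0^T\sum_{\max(|\xi_H|,|\xi_3|)\ge1/\eps}|\hat v_n(\xi,t)|^2\,dt\le C\eps^2+C\big(\omega_\eps(a)+\eps^2\big)^\gamma.
\]
The right-hand side tends to zero with $\eps$, and each of the finitely many remaining coefficients converges uniformly in $t$.
Therefore $v_n\to v$ strongly in $L^2(Q_T)$.
Together with \eqref{weakconv}, this allows us to pass to the limit in \eqref{approx}, and \eqref{weakv} follows.

In the horizontal diffusivity case the same argument applies to $\phi=(v,\theta)$.
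It gives $\theta_n\to\theta$ in $L^2(Q_T)$, and hence \eqref{weakt}.

\subsection{Step 2: energy equalities}\label{ee}
Identity \eqref{weakv} remains true on $\Omega'$, since test functions that are odd in $z$ contribute nothing.
Let $\rho_\eps$ be an even, compactly supported mollifier in $z$, and let $k_\eps=\rho_\eps*\rho_\eps$. Put
\[
\mathcal V=\{\varphi\in L^4(\Omega'):\ \nH\varphi\in L^2(\Omega'),\ \dH\bar\varphi=0\},
\]
where the average is now over a full period. Smooth fields are dense in $\mathcal V$.
We have $v\in L^\infty_tL^4$ and $wv\in L^2_tL^{4/3}$.
Hence $\rho_\eps*v$ belongs to $L^2(0,T;\mathcal V)$, and its time derivative belongs to $L^2(0,T;\mathcal V')$.
The chain rule for such functions gives, for every $t$,
\begin{multline}\label{moll}
\frac12\|\rho_\eps*v(t)\|_{L^2(\Omega')}^2-\frac12\|\rho_\eps*a\|_{L^2(\Omega')}^2\\
=\int_0^t\big[(v,u\cdot\nabla(k_\eps*v))_{\Omega'}-(\nH v,k_\eps*\nH v)_{\Omega'}-(\Theta,k_\eps*\dH v)_{\Omega'}\big]dt'.
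\end{multline}
Only the convection term needs attention as $\eps\to0$.
Write $\iint$ for the integral over $\Omega'\times(0,t)$.
Since $|v|^2\in L^2$, the horizontal part converges to
\[
\iint v\cdot(v\cdot\nH v)=-\frac12\iint(\dH v)|v|^2.
\]
For the vertical part we use that $k_\eps'$ is odd, and symmetrize under $(z,s)\mapsto(z+s,-s)$:
\begin{equation}\label{sym}
\iint wv\cdot\partial_z(k_\eps*v)=-\int_{\mathbb R}k_\eps'(s)\iint w\,v\cdot v^s\,ds
=\frac12\int_{\mathbb R}sk_\eps'(s)\iint\frac{\delta_sw}s\,v\cdot v^s\,ds.
\end{equation}
As $s\to0$, we have $\delta_sw/s\to\partial_zw$ and $v\cdot v^s\to|v|^2$ in $L^2(\Omega'\times(0,t))$.
The functions $sk_\eps'$ are bounded in $L^1(\mathbb R)$, have integral $-1$, and concentrate at $0$.
So \eqref{sym} tends to $-\frac12\iint(\partial_zw)|v|^2$, which cancels the horizontal part.

Thus \eqref{moll} yields \eqref{env} for every $t$.
In particular $\|v(t)\|_2$ is continuous, and weak continuity improves to $v\in C([0,T];L^2(\Omega))$.
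In the horizontal diffusivity case, the same computation with $\theta$ in place of the transported field gives \eqref{ent} and $\theta\in C([0,T];L^2(\Omega))$.

\subsection{Step 3: convergence of the dissipation}\label{diss}
Put $V_n=v_n-v$ and $\vartheta_n=\theta_n-\theta$.
Subtract \eqref{env} from the time integral of the first identity in \eqref{en}, and expand the quadratic terms around the limit.
This gives
\[
\frac12\|V_n(t)\|_2^2+\int_0^t\big(\|\nH V_n\|_2^2+\nu_n\|\partial_zv_n\|_2^2\big)dt'=-\int_0^t(\Theta_n-\Theta,\dH V_n)\,dt'+o(1).
\]
The remainder is $o(1)$ uniformly in $t\in[0,T]$.
Indeed, apart from $\frac12(\|a_n\|_2^2-\|a\|_2^2)$, it consists of two kinds of terms.
The term $(V_n(t),v(t))$ tends to zero uniformly by \eqref{weakconv}, because $v([0,T])$ is compact in $L^2(\Omega)$.
The others have the form $\int_0^t(g_n,g)\,dt'$ with $g$ fixed and $g_n\rightharpoonup0$ in $L^2(Q_T)$. These are equicontinuous in $t$ and tend to zero pointwise.

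Since $\|\Theta_n-\Theta\|_2\le C\|\vartheta_n\|_2$, Young's inequality gives
\begin{equation}\label{defv}
\|V_n(t)\|_2^2+\int_0^t\big(\|\nH V_n\|_2^2+\nu_n\|\partial_zv_n\|_2^2\big)dt'\le C\int_0^t\|\vartheta_n\|_2^2\,dt'+o(1).
\end{equation}
In the horizontal diffusivity case the right-hand side tends to zero by Step 1.
The same subtraction for the temperature, using \eqref{ent}, shows that
\[
\frac12\|\vartheta_n(t)\|_2^2+\int_0^t\big(\|\nH\vartheta_n\|_2^2+\mu_n\|\nabla\theta_n\|_2^2\big)dt'=o(1)
\]
uniformly in $t$. This proves the theorem in this case. \qed

\section{Proof of Theorem \ref{main} for the vertical diffusivity case}\label{sec4}
From Section \ref{sec3} we have \eqref{weakconv} and $v_n\to v$ in $L^2(Q_T)$, together with \eqref{weakv}, \eqref{env} and \eqref{defv}.
What is missing is the limit of $w_n\theta_n$, since neither factor has a uniformly bounded horizontal derivative.
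We first allow for a defect in this product, and then show that it vanishes.

\subsection{Step 1: the temperature equation with a defect}
The sequence $(w_n-w)\vartheta_n$ is bounded in $L^2(Q_T)$. Along a further subsequence it converges weakly to some $S$.
Then $w_n\theta_n\rightharpoonup w\theta+S$, while $v_n\theta_n\rightharpoonup v\theta$.
Hence \eqref{weakt} holds with the additional term $(S,\partial_z\psi)$ inside the bracket.

We repeat the argument of Subsection \ref{ee} with the roles of the variables exchanged.
Let $\rho_\eps$ now be a radial mollifier in the horizontal variables, and let $k_\eps=\rho_\eps*\rho_\eps$.
The fluxes $v\theta$, $w\theta+S$ and $\theta_z$ all belong to $L^2(Q_T)$.
So the chain rule applies to $\rho_\eps*\theta$ in the space $\{\psi\in L^2(\Omega):\partial_z\psi\in L^2(\Omega)\}$, and we may test with $k_\eps*\theta$.

Let $\iint$ denote the integral over $\Omega\times(0,t)$, and let a superscript $\eta\in\mathbb R^2$ denote horizontal translation.
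Symmetrizing as in \eqref{sym}, we get
\[
\iint\theta\,v\cdot\nH(k_\eps*\theta)=\frac12\int_{\mathbb R^2}\nabla k_\eps(\eta)\cdot\iint(v^\eta-v)\,\theta\,\theta^\eta\,d\eta
\longrightarrow-\frac12\iint(\dH v)\theta^2.
\]
Here we used that $v^\eta-v=\eta\cdot\nH v+o(|\eta|)$ and $\theta\theta^\eta\to\theta^2$ in $L^2(Q_T)$, and that $\int\eta_j\partial_ik_\eps\,d\eta=-\delta_{ij}$.
The vertical convection term converges to $\iint w\theta\theta_z=-\frac12\iint(\partial_zw)\theta^2$, and the two limits cancel.
Therefore, for every $t$,
\begin{equation}\label{entS}
\frac12\|\theta(t)\|_2^2+\int_0^t\|\theta_z\|_2^2\,dt'=\frac12\|b\|_2^2+\int_0^t(S,\theta_z)\,dt'.
\end{equation}
In particular, $\theta\in C([0,T];L^2(\Omega))$.

\subsection{Step 2: vanishing of the defect}
Subtract \eqref{entS} from the time integral of the second identity in \eqref{en}, as in Subsection \ref{diss}.
By the definition of $S$ we obtain, uniformly in $t$,
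\[
\frac12\|\vartheta_n(t)\|_2^2+\int_0^t\big(\|\partial_z\vartheta_n\|_2^2+\mu_n\|\nabla\theta_n\|_2^2\big)dt'
=-\int_0^t\big((w_n-w)\vartheta_n,\theta_z\big)\,dt'+o(1).
\]
The function $w_n-w$ vanishes on $\Gamma_u\cup\Gamma_b$, and $\partial_z(w_n-w)=-\dH V_n$.
In particular $\|w_n-w\|_2\le C\|\nH V_n\|_2$.
Moving $\partial_z$ off the bounded function $\theta$, we find
\[
\big|\big((w_n-w)\vartheta_n,\theta_z\big)\big|\le M\big\|\partial_z\big((w_n-w)\vartheta_n\big)\big\|_1
\le C\|\nH V_n\|_2\big(\|\vartheta_n\|_2+\|\partial_z\vartheta_n\|_2\big).
\]
We absorb $\|\partial_z\vartheta_n\|_2$ by Young's inequality, and bound $\int_0^t\|\nH V_n\|_2^2\,dt'$ by \eqref{defv}. The result is
\[
\|\vartheta_n(t)\|_2^2+\int_0^t\big(\|\partial_z\vartheta_n\|_2^2+\mu_n\|\nabla\theta_n\|_2^2\big)dt'\le C\int_0^t\|\vartheta_n\|_2^2\,dt'+o(1).
\]
By Gronwall's inequality, the left-hand side tends to zero uniformly on $[0,T]$.
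Hence $S=0$, so \eqref{weakt} holds and \eqref{entS} reduces to \eqref{ent}.
Finally, \eqref{defv} gives the asserted convergence of the velocity and of its dissipation. \qed

\end{document}
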